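# Global Weyl metrisability of projective surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mettler proved that every projective structure on a surface locally contains a Weyl connection. We prove that every projective surface carries such a connection on the complement of a closed, totally disconnected set of Hausdorff dimension at most one. Its conformal structure extends continuously to the whole surface and can be chosen arbitrarily close to any given one. The size of the exceptional set is optimal: sets of zero length are always removable, and every surface, including the sphere, the torus and the plane, has a non-empty open set of projective structures with no global Weyl connection. On relatively compact subsets of normal neighbourhoods, in particular on simple surfaces, no exceptional set is needed.

## 1. Introduction

Let $M$ be a connected smooth surface without boundary, not necessarily compact or orientable. A *projective structure* $\mathfrak p$ is an equivalence class of smooth torsion-free connections with the same unparametrised geodesics. A *Weyl connection* is a torsion-free connection preserving a Riemannian conformal structure.

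A conformal structure is *compatible* with $\mathfrak p$ on an open set if it is smooth there and is preserved there by a connection in $\mathfrak p$. If one exists, $\mathfrak p$ is *Weyl metrisable* on that set. "Near $K$" means on an open neighbourhood of $K$.

### Previous results

- Mettler [M1] proved that every projective structure is Weyl metrisable near each point. He identified the compatible conformal structures on an oriented surface with the sections of the twistor bundle that have holomorphic image, and classified them for the round sphere.
- Mettler [M2] proved that on a closed oriented surface with $\chi<0$ there is at most one compatible conformal structure, and that on $S^2$ any compatible structure lies in a complex five-dimensional family.
- Mettler and Paternain [MP] proved that a properly convex projective structure on a closed oriented surface with $\chi<0$ is Weyl metrisable only if it is hyperbolic.

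To my knowledge, the local theorem has remained the best existence result for arbitrary projective structures, and no example of non-existence was known on the sphere, the torus or the plane.

### New results

A *gauge* is a continuous increasing function $\phi:[0,\infty)\to[0,\infty)$ with $\phi(0)=0$. We write $\mathcal H^\phi$ for the associated Hausdorff measure with respect to an auxiliary metric, and $\mathcal H^1$ when $\phi(t)=t$. The conformal structures on a tangent plane form a hyperbolic plane, whose distance we denote by $\operatorname{dist}$.

**Theorem A (almost global existence).** *Let $\mathfrak p$ be any projective structure on $M$. Let $c_0$ be a continuous conformal structure, $\varepsilon:M\to(0,\infty)$ a continuous function, and $\phi$ a gauge with $\phi(t)/t\to0$ as $t\to0$. Then there are a closed, totally disconnected set $E\subset M$ with $\mathcal H^\phi(E)=0$ and a continuous conformal structure $c$ on $M$ such that $\operatorname{dist}(c,c_0)<\varepsilon$ and $c$ is compatible with $\mathfrak p$ on $M\setminus E$.*

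*The set $E$ can be chosen disjoint from any given $\sigma$-compact set of zero area, and from any given compact set near which $c_0$ is compatible.*

Taking the given null set to be a point recovers the local theorem of [M1]. Placing local solutions side by side would only give a connection on a disjoint union of small cells. In Theorem A the domain $M\setminus E$ is connected and can contain any countable family of smooth curves.

**Theorem B (removable singularities).** *Let $E\subset M$ be closed with $\mathcal H^1(E)=0$. Every conformal structure compatible with $\mathfrak p$ on $M\setminus E$ extends smoothly to a compatible conformal structure on $M$.*

No assumption is made on the behaviour of the conformal structure near $E$.

**Theorem C (stable non-existence).** *Let $\Delta\subset M$ be an open disc. Any projective structure on $M$ can be modified on a compact subset of $\Delta$ to a structure $\mathfrak p_0$ with the following property: no projective structure sufficiently close to $\mathfrak p_0$ in the compact-open $C^\infty$ topology is Weyl metrisable on $\Delta$.*

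Taking $\phi(t)=t/\log(1/t)$ for small $t$, the three theorems give a sharp dichotomy.

**Corollary.** *Either $\mathfrak p$ is Weyl metrisable on $M$, or the least Hausdorff dimension of a closed set off which it is Weyl metrisable is exactly $1$. In the second case the minimum is attained by a totally disconnected set. On every surface the second case holds on a non-empty open set of projective structures.*

A *normal neighbourhood* is a set $\exp_m(\Omega)$, where $\exp$ is the exponential map of some $\nabla\in\mathfrak p$ and $\Omega\subset T_mM$ is an open set, star-shaped about $0$, on which $\exp_m$ is an embedding. It need not be small.

**Theorem D (existence without exceptional set).** *Every projective structure is Weyl metrisable near every compact subset of every normal neighbourhood.*

In particular, suppose that a compact surface with boundary is the diffeomorphic image of a compact star-shaped set under some $\exp_m$. After extending the connection past the boundary, Theorem D shows that the surface is globally Weyl metrisable. This covers all surfaces that are *simple* in the sense of geometric inverse problems.

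We do not obtain a necessary and sufficient criterion for global Weyl metrisability.

## 2. The compatibility equation

### 2.1 Projective structures in coordinates

In coordinates $(x,y)$, a projective structure is the same as an equation
$$y''=F_0+F_1y'+F_2y'^2+F_3y'^3,\qquad F_i=F_i(x,y),$$
for its geodesics. The difference of $\mathfrak p=[\nabla]$ and $\mathfrak q=[\nabla']$ is the tensor $v\mapsto(\nabla-\nabla')(v,v)\wedge v$. If the coefficients of the two equations differ by $G_i$, then
$$\mathfrak p-\mathfrak q=(G_0\,dx^3+G_1\,dx^2dy+G_2\,dx\,dy^2+G_3\,dy^3)\otimes(\partial_x\wedge\partial_y).\tag{1}$$

We will use the following normal form twice. Suppose that in coordinates $(s,\theta)$ the curves $\theta=\text{const}$ are geodesics, so that $F_0=0$. The linearised equation along such a curve is $J''=F_1J'$. Its solutions are obtained by applying $d\theta$ to variation fields of families of geodesics. As functions on the curve, they therefore do not depend on the choice of the coordinate $s$. If $s$ is itself a solution along each curve, then $F_1=0$ and the geodesic equation is
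$$\theta''=A\theta'^2+B\theta'^3.\tag{2}$$

### 2.2 Compatibility

A conformal structure $c$ is determined by its two conjugate null lines in $TM\otimes\mathbb C$. For fixed $g\in c$, its Weyl connections correspond bijectively to $1$-forms $\beta$ through $\nabla g=2\beta\otimes g$.

**Lemma 1.** *Let $V$ locally span a null line of a smooth conformal structure $c$, and let $\nabla\in\mathfrak p$. Then $c$ is compatible with $\mathfrak p$ if and only if $V\wedge\nabla_VV=0$. In that case exactly one connection in $\mathfrak p$ preserves $c$.*

*Proof.* The connections in $\mathfrak p$ are $\nabla'_YZ=\nabla_YZ+\Upsilon(Y)Z+\Upsilon(Z)Y$, with $\Upsilon$ a real $1$-form. Such a connection preserves $c$ if and only if $\nabla'_VV$ and $\nabla'_{\bar V}V$ are multiples of $V$. The first condition is independent of $\Upsilon$. Modulo $V$ we have $\nabla'_{\bar V}V\equiv\nabla_{\bar V}V+\Upsilon(V)\bar V$. Since $\Upsilon\mapsto\Upsilon(V)$ is a real isomorphism onto $\mathbb C$ at each point, the second condition holds for exactly one $\Upsilon$. ∎

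In particular, compatibility is a local property. In a complex-valued coordinate $z$, write $c=[\,|dz+\mu\,d\bar z|^2\,]$ with $|\mu|<1$, and take $V=\partial_{\bar z}-\mu\partial_z$. Lemma 1 becomes $(dz+\mu\,d\bar z)(\nabla_VV)=0$, that is,
$$\mu_{\bar z}-\tfrac12(\mu^2)_z=P(z,\mu),\qquad P(z,\mu):=(dz+\mu\,d\bar z)\big(\Gamma(V,V)\big).\tag{3}$$
Here $\Gamma$ denotes the Christoffel symbols. The function $P$ is a cubic polynomial in $\mu$ with smooth coefficients, and it depends affinely on $\mathfrak p$. An invariant form of (3) appears in [MP].

### 2.3 Regularity

We use three standard facts about the Beltrami operator; see [AIM]. Let $\nu$ be measurable and compactly supported in $\mathbb C$, with $|\nu|\le k<1$. There are $q>2$ and $C$, depending only on $k$, such that the following hold.

- **(B1)** For compactly supported $f\in W^{1,q}$, we have $\|df\|_q\le C\|f_{\bar z}-\nu f_z\|_q$. For bounded compactly supported $h$, the equation $f_{\bar z}-\nu f_z=h$ has a solution in $W^{1,q}_{\rm loc}$.
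- **(B2)** There is an orientation-preserving quasiconformal homeomorphism $w$ of $\mathbb C$ with $w_{\bar z}=\nu w_z$. Every $W^{1,2}_{\rm loc}$ solution of this equation on an open set is $H\circ w$ with $H$ holomorphic.
- **(B3)** On an open set where $\nu$ and $h$ are $C^{l,\alpha}$, with $l\ge0$ and $0<\alpha<1$, these solutions are $C^{l+1,\alpha}$ and $w$ is a local diffeomorphism.

**Lemma 2.** *A measurable distributional solution of (3) with $|\mu|\le k<1$ is smooth.*

*Proof.* This is the usual difference-quotient argument. Work on a small disc. Since $P(z,\mu)$ is bounded, the Cauchy transform gives a function $\psi$, in $W^{1,r}$ for all finite $r$, with $\psi_z=P(z,\mu)$. By (3), the bounded form $\mu\,dz+(\frac12\mu^2+\psi)\,d\bar z$ is closed. It therefore equals $d\Phi$ with $\Phi$ Lipschitz.

The difference quotients $\Phi^h=(\Phi(\cdot+h)-\Phi)/|h|$ are uniformly bounded and satisfy
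$$\Phi^h_{\bar z}-\tfrac12\big(\mu(\cdot+h)+\mu\big)\Phi^h_z=\psi^h.$$
Applying (B1) to $\Phi^h$ times a cut-off function bounds $d\Phi^h$ in $L^q_{\rm loc}$, uniformly in $h$. Thus $\mu=\Phi_z$ lies in $W^{1,q}_{\rm loc}$ and is Hölder continuous. Now apply (B3) repeatedly to $\mu_{\bar z}-\mu\mu_z=P(z,\mu)$. ∎

## 3. Stability under $L^4$ perturbations

All four theorems use the next lemma. The perturbation has to be small only in $L^4$, so a bounded perturbation on a set of small area is allowed.

**Lemma 3.** *Let $X$ be a compact surface, each component of which has non-empty boundary. Let $\mathfrak q$ be a projective structure and $c$ a compatible conformal structure, both smooth up to $\partial X$. For every $\varepsilon>0$ there is $\delta>0$ with the following property.*

*If $W\subset\operatorname{int}X$ is open and $\mathfrak p$ is a projective structure on $W$ with $\|\mathfrak p-\mathfrak q\|_{L^4(W)}<\delta$, then there is a continuous conformal structure $c'$ on $X$, compatible with $\mathfrak p$ on $W$, with $\operatorname{dist}(c,c')<\varepsilon$.*

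*If $X$ is a disc centred at $0\in\mathbb C$ and $\mathfrak q$, $c$ are Euclidean, we may also require $c'(0)=c(0)$.*

*Proof.* Use isothermal coordinates for $c$. For a tensor $T$ of type (1), let $\mathcal F(\mu,T)$ be the left side minus the right side of (3) for $\mathfrak q+T$.

Under a holomorphic coordinate change $f$, the quantities $\mu$ and $\mathcal F$ are multiplied by $f'/\overline{f'}$ and $f'/\overline{f'}^{\,2}$ respectively. Under $z\mapsto\bar z$ both are conjugated. So they are sections of real rank-two bundles over $X$. Since $W^{1,4}\subset C^0$, we obtain a smooth map
$$\mathcal F:W^{1,4}(X)\times L^4(X)\to L^4(X),\qquad \mathcal F(0,0)=0.$$
Its derivative in $\mu$ at the origin is locally $\mathcal L\mu=\mu_{\bar z}-a\mu$, with $a$ smooth.

We claim that $\mathcal L$ has a bounded right inverse $R$. Extend $c$ and its Weyl connection to the double $\hat X$ of $X$. On $\hat X$ the operator $\mathcal L$ is elliptic, hence Fredholm. The annihilator of its range consists of smooth solutions of the transposed equation, which is locally $\psi_{\bar z}=-a\psi$. Such a solution is locally a nowhere-zero function times a holomorphic function. As $\hat X\setminus X$ meets every component of $\hat X$, a solution vanishing there is zero.

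Consequently the range of $\mathcal L$ has a finite-dimensional complement consisting of sections supported in $\hat X\setminus X$. To define $R$, extend a section by zero, solve on $\hat X$ modulo this complement, and restrict to $X$.

Let $T$ be $\mathfrak p-\mathfrak q$ on $W$ and zero elsewhere. If $\|T\|_4$ is small, the implicit function theorem gives a small $f\in L^4$ with $\mathcal F(Rf,T)=0$. Then $\mu=Rf$ is uniformly small and defines $c'$. It is smooth on $W$ by Lemma 2.

In the Euclidean case $\mathcal L=\partial_{\bar z}$, and we may replace $Rf$ by $Rf-(Rf)(0)$ throughout. ∎

## 4. Proof of Theorem A

We alternate two approximation steps. The first is a nonlinear analogue of the Hartogs–Rosenthal theorem. The iteration resembles constructions of holomorphic curves on complements of Cantor sets, as in [AF].

Call $(c,K)$ a *good pair* if $c$ is a smooth conformal structure on $M$, the set $K$ is compact, and $c$ is compatible with $\mathfrak p$ near $K$.

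A conformal structure $c'$ on an open set can be patched into $c$ by multiplying its Beltrami coefficient relative to $c$ by a cut-off function. This does not increase its distance from $c$.

**Step 1.** *Let $(c,K)$ be good and let $N$ be compact of zero area. There is a good pair $(c',K\cup N)$ with $\operatorname{dist}(c,c')$ smaller than any prescribed positive continuous function.*

If $K\cup N=M$, then the open set $M\setminus K$ has zero area, so $K=M$ and there is nothing to prove. Otherwise choose a compact subsurface $X\ne M$ containing $K\cup N$ in its interior. Every component of $X$ has boundary.

Fix $g\in c$ and cut off the $1$-form of the Weyl connection given near $K$. This gives a projective structure $\mathfrak q$ on $X$, compatible with $c$, that equals $\mathfrak p$ on a neighbourhood $W_0\subset\operatorname{int}X$ of $K$. Let $W_1\subset\operatorname{int}X$ be a neighbourhood of $N$. Then
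$$\|\mathfrak p-\mathfrak q\|_{L^4(W_0\cup W_1)}\le C\operatorname{area}(W_1)^{1/4},$$
which can be made arbitrarily small. Apply Lemma 3 with $W=W_0\cup W_1$. Patch the result into $c$, using a cut-off supported in $W$ and equal to $1$ near $K\cup N$.

**Step 2.** *Let $(c,K)$ be good, $Q\subset M$ compact and $\eta>0$. There is a good pair $(c',K')$, with $K'\supset K$ and $c'$ arbitrarily close to $c$ in the same sense, such that $Q\setminus K'$ is covered by sets of diameters $d_i<\eta$ with $\sum\phi(d_i)<\eta$.*

Let $W_0\supset K$ be an open set on which $c$ is compatible. Apply Step 1 to the pair $(c,\emptyset)$ and to single points. We obtain smooth closed discs $D_1,\dots,D_n$, disjoint from $K$, whose interiors cover $Q\setminus W_0$. Near each $D_i$ we also obtain a compatible structure $c^i$, as close to $c$ as required.

The circles $\partial D_i$ can be covered by $O(1/r)$ open sets of diameter at most $r$. Since $\phi(r)/r\to0$, this cover satisfies the required bounds for small $r$. Let $T$ be its union, and set
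$$K_0=K\cup\big(Q\setminus(T\cup D_1\cup\dots\cup D_n)\big),\qquad K_i=D_i\setminus(T\cup D_1\cup\dots\cup D_{i-1}).$$
These sets are compact and pairwise disjoint, and $K_0\subset W_0$. For $i\ge1$, patch $c^i$ into $c$ near $K_i$, using cut-offs whose supports are disjoint from each other and from $K_0$. Put $K'=\bigcup_{i\ge0}K_i$. Then $Q\setminus K'\subset T$.

**Iteration.** Let $L_0$ be the given compact set near which $c_0$ is compatible; it may be empty. Smoothing $c_0$ away from $L_0$ and decreasing $\varepsilon$, we may assume that $(c_0,L_0)$ is good.

Let $(Q_j)$ be a compact exhaustion of $M$. Choose compact sets $N_j$ of zero area whose union contains the given null set and the boundary circles of a countable base of smooth discs. Steps 1 and 2 produce good pairs $(c_j,L_j)$ such that:

- $L_{j-1}\cup N_j\subset\operatorname{int}L_j$;
- $\operatorname{dist}(c_j,c_{j-1})<2^{-j-1}\varepsilon$;
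- $Q_j\setminus L_j$ has a cover as in Step 2 with $\eta=1/j$.

For the first property, note that the compact set in a good pair can always be enlarged to a compact neighbourhood of itself.

The $c_j$ converge locally uniformly to a continuous $c$ with $\operatorname{dist}(c,c_0)<\varepsilon$. The set $E=M\setminus\bigcup L_j$ is closed and avoids the prescribed sets. The third property gives $\mathcal H^\phi(E)=0$. Since $E$ misses the boundaries of a base of discs, it is totally disconnected.

Locally on $M\setminus E$, the coefficient of $c$ is a uniform limit of solutions of (3). It is therefore a distributional solution, and it is smooth by Lemma 2. ∎

## 5. Proof of Theorem B

Equation (3) loses ellipticity as $|\mu|\to1$, so the main task is to exclude this near $E$. We do so by comparing $\mu$ with nearly degenerate smooth solutions.

**Lemma 4.** *Let $E$ be relatively closed in a planar domain, with $\mathcal H^1(E)=0$. Let $\omega$ be a smooth $1$-form off $E$ such that $\omega$ and $d\omega$ are bounded. Then $d\omega$ is also the distributional derivative of $\omega$ on the whole domain.*

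*Proof.* Let $\varphi$ be a test function. Cover $E\cap\operatorname{supp}\varphi$ by finitely many open discs whose radii sum to less than $\eta$. There is a Lipschitz function $0\le\rho_\eta\le1$ that vanishes on these discs, equals $1$ outside the doubled discs, and satisfies $\|d\rho_\eta\|_{L^1}\le C\eta$. Integrate by parts against $\rho_\eta\varphi$ and let $\eta\to0$. ∎

The next lemma extends positivity of intersections across $E$.

**Lemma 5.** *Let $D$ be a closed round disc, and let $E$ be closed with $\mathcal H^1(E)=0$ and $E\cap\partial D=\emptyset$. Let $\lambda$ be a smooth solution of (3) near $D$, and $\mu$ a smooth solution near $D$ off $E$, both of modulus less than $1$. Then on $D\setminus E$*
$$\mu-\lambda=G\cdot(h\circ w).$$
*Here $w$ is an orientation-preserving homeomorphism of $\mathbb C$ and $h$ is holomorphic near $w(D)$. The function $G$ is continuous and nowhere zero on $D\setminus E$, with winding number $0$ on $\partial D$.*

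*In particular, if $\mu-\lambda$ is nowhere zero on $\partial D$ and has winding number $0$ there, then it has no zero in $D\setminus E$.*

*Proof.* Work on a slightly larger disc and put $u=\mu-\lambda$ and $\nu=\frac12(\mu+\lambda)$. Although $|\mu|$ may approach $1$, we have $|\nu|\le\frac12(1+\max|\lambda|)<1$. Subtracting the two equations gives
$$u_{\bar z}-(\nu u)_z=bu\quad\text{off }E,$$
where $b$ is a divided difference of the polynomial $P$. It is bounded, and smooth off $E$.

Extend $\nu$ and $b$ by zero. By (B1) and (B3) there is a continuous function $\sigma$, smooth off $E$ in our disc, with $\sigma_{\bar z}-\nu\sigma_z=-b$. The bounded form $e^\sigma u\,(dz+\nu\,d\bar z)$ is then closed off $E$, and hence closed in the whole disc by Lemma 4.

This form therefore equals $d\Phi$, with $\Phi$ Lipschitz and $\Phi_{\bar z}=\nu\Phi_z$. By (B2), $\Phi=H\circ w$. Off $E$ we obtain
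$$u=e^{-\sigma}w_z\,(H'\circ w),\qquad w_z\ne0.$$

Parametrise $\partial D$ positively by $z(t)$. Its image under $w$ is a smooth, positively oriented Jordan curve, so its tangent $w_z(\dot z+\nu\dot{\bar z})$ has winding number $1$. The factor $\dot z+\nu\dot{\bar z}$ also has winding number $1$, because $|\nu|<1$. Hence $G=e^{-\sigma}w_z$ has winding number $0$. The last assertion follows from the argument principle for $h=H'$. ∎

*Proof of Theorem B.* Take a coordinate $z=x+iy$ centred at a point of $E$, and let $\mu$ be the coefficient of the given structure $c$. By Lemma 4, applied to $\mu\,dz+\frac12\mu^2d\bar z$, it is a distributional solution of (3) across $E$. By Lemma 2 it suffices to prove that $\limsup_{z\to0}|\mu(z)|<1$.

Suppose instead that $z_j=x_j+iy_j\to0$, with $z_j\notin E$ and $|\mu(z_j)|\to1$. After passing to a subsequence and rotating the coordinate, the null lines of $c(z_j)$ are spanned by
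$$\partial_x+(u_j\pm iv_j)\partial_y,\qquad v_j>0,\quad u_j,v_j\to0.$$

For each $j$ define a chart $(s,\theta)$ as follows. The number $\theta$ labels the geodesic through $(x_j,y_j+\theta)$ with slope $u_j$. On each of these geodesics, $s$ is the solution of the linearised equation of §2.1 with $s=0$ and $ds/dx=1$ at $x=x_j$. In this chart the geodesic equation has the form (2).

By smooth dependence on initial data, these charts converge in $C^\infty$ to a chart near $0$. So there is $r>0$ such that, for large $j$, the squares $\{|s|,|\theta|<r\}$ contain a fixed closed disc $D$ centred at $0$, and $A,B$ are bounded on these squares uniformly in $j$. Since $\mathcal H^1(E)=0$, we can choose the radius of $D$ so that $\partial D\cap E=\emptyset$.

At $z_j$ we have $ds=dx$ and $d\theta=dy-u_j\,dx$. Putting $S=v_js$, this gives $c(z_j)=[dS^2+d\theta^2]$. In the coordinates $(S,\theta)$ the geodesic equation is
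$$\theta_{SS}=A\,\theta_S^2+v_jB\,\theta_S^3\qquad\text{on }W_j=\{|S|<v_jr,\ |\theta|<r\}.$$
The coefficients are uniformly bounded and the area of $W_j$ tends to zero. So the difference from the Euclidean projective structure tends to zero in $L^4(W_j)$.

Apply Lemma 3 on the Euclidean disc of radius $2r$ in the $(S,\theta)$-plane. For large $j$ it gives a conformal structure $c_j$, compatible with $\mathfrak p$ near $D$, such that
$$c_j(z_j)=c(z_j),\qquad \operatorname{dist}\big(c_j,[v_j^2ds^2+d\theta^2]\big)<1.$$
Let $\lambda_j$ be its coefficient in the coordinate $z$. Since $v_j\to0$ and the charts converge, $|\lambda_j|\to1$ uniformly on $D$.

For large $j$, therefore, $\lambda_j$ has no zero in $D$ and $|\lambda_j|>|\mu|$ on $\partial D$. Thus $\mu-\lambda_j$ has winding number $0$ on $\partial D$. But it vanishes at $z_j\in D\setminus E$, contradicting Lemma 5. ∎

## 6. Proof of Theorem C

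### 6.1 An obstruction

Let $U$ be a compact connected oriented surface with non-empty boundary. A conformal structure on $\operatorname{int}U$ *collapses at the boundary* if, on approaching any boundary point, its null lines converge to the complexified tangent line of $\partial U$.

The following is a version with boundary of the intersection argument in [M2].

**Proposition 6.** *Let $\mathfrak p$ be smooth on $U$, and let $\chi(U)<0$. Suppose that a compatible conformal structure $c'$ on $\operatorname{int}U$ collapses at the boundary. Then no smooth conformal structure on $U$ is compatible with $\mathfrak p$.*

*Proof.* Suppose that $c$ is one. Let $\mu$ be the coefficient of $c'$ in oriented isothermal coordinates for $c$. Its transition functions are $f'/\overline{f'}=(f'/|f'|)^2$. After a choice of metric in $c$, it is therefore a section of the complex line bundle $TU\otimes_{\mathbb C}TU$.

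If $\tau\partial_z+\bar\tau\partial_{\bar z}$ is tangent to $\partial U$, then collapsing means that $\mu\to-\tau/\bar\tau$. Thus $\mu$ extends continuously to $U$, and on $\partial U$ it is minus the square of the unit tangent. By the Poincaré–Hopf theorem its total index is $2\chi(U)<0$.

On the other hand, both $\mu$ and $0$ solve (3). By Lemma 5 with $E=\emptyset$, near each interior point either $\mu$ vanishes identically or its zeros are isolated and have positive index. The first possibility is excluded by connectedness and the boundary behaviour. So the total index is non-negative, a contradiction. ∎

For example, compactify a hyperbolic pair of pants with three funnels using the Klein model. The result is a flat projective surface with strictly convex boundary and no conjugate points. The hyperbolic conformal structure collapses at the boundary, so the compact surface is not Weyl metrisable.

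To obtain an obstruction that survives perturbation, we use boundary circles that are attracting closed geodesics.

### 6.2 The model end

For $0<a<b$, let $\mathfrak l_{a,b}$ be the projective structure on the cylinder $\mathbb R/\mathbb Z\times\mathbb R$, with coordinates $(t,x)$, given by
$$x''+(a+b)x'+ab\,x=0.$$
The solutions $x=\alpha e^{-at}+\beta e^{-bt}$ are straight lines in the local coordinates $\xi=xe^{at}$, $\eta=e^{-(b-a)t}$.

Define a diffeomorphism of the half-cylinder $\mathbb R/\mathbb Z\times(0,\infty)$ by
$$\Theta_{a,b}(y,s)=(t,x)=\Big(y-\frac{\log s}{b-a},\ s^n\Big),\qquad n=\frac a{b-a}.$$
It has three properties.

**(i)** *The structure $\Theta_{a,b}^*\mathfrak l_{a,b}$ extends to a projective structure $\mathfrak m_{a,b}$ on the whole $(y,s)$-cylinder, depending smoothly on $(a,b)$.*

Indeed, $(\xi,\eta)=(e^{ay},\,se^{-(b-a)y})$. This is a local diffeomorphism for all real $s$, and translations in $y$ act linearly on $(\xi,\eta)$.

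**(ii)** *If a conformal structure is continuous on $\{s\ge0\}$, its image under $\Theta_{a,b}$ collapses at $x=0$.*

Near $s=0$ its null lines are spanned by $\partial_s+\zeta\partial_y$ with $\zeta$ bounded. The image of this vector is
$$\Big(\zeta-\frac1{(b-a)s}\Big)\partial_t+ns^{n-1}\partial_x,$$
whose span converges to that of $\partial_t$.

**(iii)** *Let $T$ be a tensor of the form (1) in the coordinates $(t,x)$, with $|G_0|\le\delta x^2$, $|G_1|\le\delta x$ and $|G_2|,|G_3|\le\delta$. For $0<s\le1$ and $(a,b)$ near $(3,4)$,*
$$|\Theta_{a,b}^*T|\le C\delta\,s^{n-2}\le C\delta\tag{4}$$
*in the metric $dy^2+ds^2$.*

In this metric $|dt|\le C/s$, $|dx|=nx/s$ and $|\partial_t\wedge\partial_x|=s/(nx)$. Each of the four terms is therefore bounded by $C\delta\,(x^2/s^3)(s/x)=C\delta s^{n-2}$. Finally, $n$ is close to $3$.

The two completions $x=0$ and $s=0$ of the same end correspond to two sides of the invariant triangle of a diagonal matrix, a picture familiar from flat projective surfaces [G].

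### 6.3 Construction of $\mathfrak p_0$

Choose a compact pair of pants $U\subset\Delta$. Around its boundary circles choose disjoint collars in $\Delta$, with coordinates $(t,x)$ in which $U=\{x\ge0\}$.

Attach three new boundary circles $\{s=0\}$ to $\operatorname{int}U$, using $\Theta_{3,4}$ as a chart at each end. This gives a compact surface $X$ with $\operatorname{int}X=\operatorname{int}U$.

By Theorem A, $\mathfrak m_{3,4}$ contains a Weyl connection near the circle $s=0$. Extend its metric and its $1$-form from a neighbourhood of $\partial X$ to all of $X$. We obtain a Weyl connection on $X$ whose projective class $\mathfrak q$ equals $\mathfrak m_{3,4}$ on $0\le s\le s_0$ at each end, for some $s_0\in(0,1)$.

Viewed on $\operatorname{int}U$, the structure $\mathfrak q$ equals $\mathfrak l_{3,4}$ on $0<x\le s_0^3$. It therefore extends smoothly across $\partial U$ as $\mathfrak l_{3,4}$. A partition of unity extends it to a projective structure $\mathfrak p_0$ on $M$ that agrees with the given one outside a compact subset of $\Delta$.

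### 6.4 Perturbation

The $C^\infty$ topology is metrisable. So it suffices to show that if $\mathfrak p_j\to\mathfrak p_0$, then $\mathfrak p_j$ is not Weyl metrisable on $\Delta$ for large $j$.

We first normalise $\mathfrak p_j$ in each collar. The time-one map of the model equation, acting on $(x,x')$, has eigenvalues $e^{-3}$ and $e^{-4}$. By the implicit function theorem, $\mathfrak p_j$ has a closed geodesic $x=\gamma_j(t)$ with $\gamma_j\to0$ in $C^\infty$.

The eigenvalues remain simple and positive. So the linearised equation along $\gamma_j$ has Floquet solutions $e^{-at}u(t)$ and $e^{-bt}v(t)$, where $(a,b)\to(3,4)$ and the periodic functions $u,v$ tend to $1$ in $C^\infty$. These data depend on $j$ and on the collar. Put
$$h=\frac{\log(u/v)}{b-a},\qquad \tilde t=t+h(t),\qquad \tilde x=\frac{x-\gamma_j(t)}{u(t)e^{ah(t)}}.$$
In the new coordinates the closed geodesic is $\tilde x=0$, and the Floquet solutions are $e^{-a\tilde t}$ and $e^{-b\tilde t}$.

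These coordinate changes converge to the identity in $C^\infty$. Cutting them off gives diffeomorphisms of $M$, supported in the collars, that also converge to the identity. They preserve $\Delta$, so we may replace $\mathfrak p_j$ by its image.

Now $x=0$ is a geodesic of $\mathfrak p_j$, with the same linearised equation as for $\mathfrak l_{a,b}$. Hence the coefficients of $\mathfrak p_j-\mathfrak l_{a,b}$ satisfy
$$G_0=\partial_xG_0=G_1=0\quad\text{on }x=0.$$
They also tend to zero in $C^\infty$ on $0\le x\le s_0^3$. By Taylor's theorem, the hypothesis of (iii) holds there with $\delta=\delta_j\to0$.

Define $\Psi_j:\operatorname{int}X\to\operatorname{int}U$ as follows. At each end it is $\Theta_{a,b}$ for $s\le s_0/3$ and $\Theta_{3,4}$ for $s\ge2s_0/3$. In between, interpolate the two parameters using a fixed cut-off function of $s$. Away from the ends it is the identity. For large $j$ the component $x$ has positive derivative in $s$, so $\Psi_j$ is a diffeomorphism.

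We claim that $\Psi_j^*\mathfrak p_j\to\mathfrak q$ uniformly on $\operatorname{int}X$, with respect to a metric on $X$. On $s\le s_0/3$ this follows from (i) and (4). On the remaining compact set it follows from the smooth convergence of $\Psi_j$ and $\mathfrak p_j$.

For large $j$, Lemma 3 now gives a conformal structure that is continuous on $X$ and compatible with $\Psi_j^*\mathfrak p_j$ on $\operatorname{int}X$. Its image under $\Psi_j$ is compatible with $\mathfrak p_j$ on $\operatorname{int}U$, and it collapses at $\partial U$ by (ii). Since $\chi(U)=-1$, Proposition 6 shows that $\mathfrak p_j$ is not Weyl metrisable near $U$. ∎

**Remark.** In [M3], Mettler introduced an energy on the conformal structures of a projective surface. He showed that on $S^2$ it has a critical point if and only if the projective structure is Weyl metrisable. By Theorem C, this energy has no critical point for a non-empty open set of projective structures on $S^2$.

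## 7. Proof of Theorem D

We embed the normal neighbourhood in the round sphere and apply a projective dilation. This concentrates the deviation from flatness near the equator, where it is small in $L^4$. The embedding is a form of the projective normal coordinates of Veblen and Thomas.

**A radial coordinate.** Use normal coordinates $x\in\Omega\subset\mathbb R^2$. Then $\Gamma_x(x,x)=0$ and $\Gamma_0=0$. The cubic form $v\mapsto\det(v,\Gamma_x(v,v))$ vanishes at $v=x$. Let $\alpha_x$ be its differential at $v=x$.

Euler's identity gives $\alpha_x(x)=0$. Hence
$$\alpha_x=h(x)\det(x,\cdot)$$
for a smooth function $h$. Indeed, the identity $\alpha_1x_1+\alpha_2x_2=0$ shows that $\alpha_2$ vanishes on $x_1=0$, so it is smoothly divisible by $x_1$. Since $\alpha_x=O(|x|^3)$, we have $h=O(|x|^2)$.

In polar coordinates, the geodesic equation $\det(\dot x,\ddot x+\Gamma_x(\dot x,\dot x))=0$ for $\theta=\theta(r)$ reads
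$$r\theta''+(2+h)\theta'=\text{terms of degree two and three in }\theta'.$$
The linearised equation along a ray is therefore $rJ''+(2+h)J'=0$. Define
$$k(x)=\exp\Big(-\int_0^1h(tx)\,\frac{dt}t\Big),\qquad f(x)=1-\int_0^1\big(k(tx)-1\big)\frac{dt}{t^2}.$$
Both functions are smooth on $\Omega$, because $h$ and $k-1$ vanish to second order at $0$. Also $f(0)=1$.

Along each ray, the function
$$s=\frac fr=\frac1r-\int_0^r\frac{k-1}{\rho^2}\,d\rho$$
satisfies $\partial_rs=-k/r^2<0$. Since $r\,\partial_rk=-hk$, it solves the linearised equation. Thus $\mathfrak p$ has the form (2) in the coordinates $(s,\theta)$.

**The embedding.** Parametrise the unit sphere minus its poles by $(\cos\theta,\sin\theta,s)/\sqrt{1+s^2}$. The map
$$\iota:\Omega\to S^2,\qquad \iota(x)=\frac{(x,f(x))}{|(x,f(x))|},$$
matches the two coordinate systems $(s,\theta)$. It sends $0$ to the north pole and is a local diffeomorphism there. Since $\partial_rs<0$, it is an embedding.

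Let $\mathfrak q$ be the round projective structure. The great circles other than meridians are $s=C_1\cos\theta+C_2\sin\theta$, so the equation of $\mathfrak q$ is $\theta''=s\theta'^3$. It follows that
$$\iota_*\mathfrak p-\mathfrak q=(A\,ds\,d\theta^2+B\,d\theta^3)\otimes(\partial_s\wedge\partial_\theta)\tag{5}$$
for some functions $A$ and $B$.

The round metric is $ds^2/(1+s^2)^2+d\theta^2/(1+s^2)$. So the norm of a tensor of the form (5) is comparable to $|A|\sqrt{1+s^2}+|B|$, with absolute constants.

Let $W$ be a relatively compact open subset of $\iota(\Omega)$. The tensor (5) is smooth on $\iota(\Omega)$, including the pole. Therefore on $W$
$$|A|\le\frac C{\sqrt{1+s^2}},\qquad |B|\le C,$$
and $s$ is bounded below.

**The dilation.** For $0<\tau\le1$, the matrix $\operatorname{diag}(1,1,\tau)$ induces an automorphism $\Lambda_\tau$ of $(S^2,\mathfrak q)$, given by $(s,\theta)\mapsto(\tau s,\theta)$. For small $\tau$, the set $\Lambda_\tau(W)$ lies in the interior of the fixed closed cap $X=\{s\ge-1\}$, which includes the north pole.

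The push-forward of (5) under $\Lambda_\tau$ has coefficients $A(s/\tau,\theta)$ and $\tau B(s/\tau,\theta)$. Hence on $\Lambda_\tau(W)$
$$\big|(\Lambda_\tau\circ\iota)_*\mathfrak p-\mathfrak q\big|\le C\left(\frac{1+s^2}{1+s^2/\tau^2}\right)^{1/2}+C\tau.$$
The right side is at most $2C$, and it tends to zero as $\tau\to0$ whenever $s\ne0$. By dominated convergence it tends to zero in $L^4(X)$.

Lemma 3, applied to the round cap $X$, gives a compatible conformal structure on $\Lambda_\tau(W)$ for small $\tau$. Pulling it back by $\Lambda_\tau\circ\iota$ proves the theorem. ∎
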